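\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\cut}{{\mathfrak c}}
\newcommand{\Q}{\mathbb{Q}}

\title{On quotients of distal sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Krupi\'nski and Portillo \cite{KP}
that, under NIP, the quotient of a distal sequence by a
$\emptyset$-type-definable equivalence relation is distal, so that $T^{heq}$
is distal whenever $T$ is. From a counterexample we get, by compactness, a
definable rectangle, and a finite induction shows that its conjugates shatter
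arbitrarily large finite sets. No base change lemma is needed. We also include
a proof that $G^{st}=G^{00}$ in distal theories, and an example showing that
the theorem on sequences fails without NIP.
\end{abstract}

\maketitle

\section{Introduction}

An unstable structure may still have stable parts, and these often become
visible only in a quotient, as happens with the residue field of an
algebraically closed valued field. Simon \cite{Si} introduced distality in
order to single out the NIP theories with no stable part. His definition speaks
about tuples of elements, so one has to check that nothing stable appears among
{\em hyperimaginaries}, the classes of type-definable equivalence relations.

Throughout, $\C$ is a $\kappa$-saturated and strongly $\kappa$-homogeneous model
of a complete theory $T$, where $\kappa>|T|$ is a strong limit cardinal. Tuples,
sequences and parameter sets have size less than $\kappa$. A {\em hyperdefinable
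set} $X/E$ is the set of classes of a type-definable equivalence relation $E$ on
a type-definable set $X$; it is {\em bounded} if $|X/E|<\kappa$. Two tuples of
hyperimaginaries {\em have the same type over $A$}, written $\equiv_A$, if an
automorphism of $\C$ fixing $A$ pointwise takes one to the other.
Indiscernibility is understood accordingly. The next definition is due to Haskel
and Pillay \cite{HP}.

\begin{defin}
Let $X$ and $E$ be type-definable over $A$. We call $X/E$ {\em stable} if
$(a_0,b_1)\equiv_A(a_1,b_0)$ whenever $(a_n,b_n)_{n<\omega}$ is
$A$-indiscernible and the $a_n$ belong to $X/E$.
\end{defin}

A type-definable group $G$ in a NIP theory has a least type-definable subgroup
of bounded index, $G^{00}$ (see \cite{Sh}), and a least type-definable subgroup
with stable quotient, $G^{st}$ (see \cite{HP}). Haskel and Pillay expected the
two to agree in distal theories. Krupi\'nski and Portillo confirmed this by
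proving the following two results \cite[Theorem 3.4 and Corollary 3.5]{KP}.

\begin{teor}\label{main}
Assume that $T$ has NIP, and let $E$ be a $\emptyset$-type-definable equivalence
relation on $\C^\lambda$. For every dense distal sequence $(a_i)_{i\in\I}$ in
$\C^\lambda$, the sequence $(a_i/E)_{i\in\I}$ is distal. Consequently, distality
of $T$ implies distality of $T^{heq}$.
\end{teor}

\begin{prop}\label{bounded}
In a distal theory, the stable hyperdefinable sets are exactly the bounded ones.
Hence $G^{st}=G^{00}$ for every type-definable group $G$.
\end{prop}

In \cite{KP}, Theorem \ref{main} is proved by lifting two hyperimaginaries which
fill cuts of the quotient to tuples which fill cuts of the original sequence.
This requires a hyperimaginary version \cite[Lemma 3.3]{KP} of Simon's strong
base change lemma \cite[Lemma 2.8]{Si}. That version is obtained by enlarging
the sequence infinitely many times, extracting new indiscernible
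representatives, and counting alternations. A further approximation argument
then produces the lifts. The theorem also appears in Portillo's thesis
\cite[Theorem 3.2.4]{Po}; for distality in continuous logic in general, see
\cite{An}.

In Section \ref{section: sequences}, we prove Theorem \ref{main} without lifting
the two hyperimaginaries. We use distality at the very beginning, to find a
definable rectangle which avoids the type of the offending pair. Then we keep
the sequence fixed and move the rectangle by automorphisms, until it cuts out
any prescribed subset of a finite set of pairs from the sequence. Two ideas are
taken from the proofs of the base change lemmas just cited: sliding a pair along
the sequence, and the observation that one of its two coordinates must violate
a given formula. The simplification comes from applying them to the rectangle
(Lemma \ref{rectangles}), which removes base change, the infinite construction
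and the lifting. The argument uses only compactness and the definitions of
distality and NIP.

Proposition \ref{bounded} is proved in Section \ref{section: stable}. In Section
\ref{section: example}, we show that NIP cannot be omitted from the first
assertion of Theorem \ref{main}.

\section{Distality of quotient sequences}\label{section: sequences}

We begin with the terminology of \cite{Si} and \cite{KP}.

\begin{defin}
A {\em cut} of an indiscernible sequence $I$ is a decomposition $I=I_1+I_2$. It
is {\em Dedekind} if both parts are non-empty, $I_1$ has no last term, and $I_2$
has no first term. We say that $b$ {\em fills} it if $I_1+b+I_2$ is
indiscernible.

A densely ordered indiscernible sequence, of tuples or of hyperimaginaries, is
{\em distal} if, whenever $b_1$ and $b_2$ fill two distinct Dedekind cuts,
inserting both of them leaves the sequence indiscernible.

The theory $T$ is {\em distal} if it has NIP and every dense indiscernible
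sequence of tuples is distal. {\em Distality of $T^{heq}$} means the same for
sequences of classes of $\emptyset$-type-definable equivalence relations.
\end{defin}

The combinatorial part of the proof is the following lemma, in which $\Gamma$
acts on $\Omega^2$ coordinatewise.

\begin{lema}\label{rectangles}
Let a group $\Gamma$ act on a set $\Omega$, and let $B\subseteq\Omega^2$ be
$\Gamma$-invariant. Let $R=U_1\times U_2$ be disjoint from $B$ and contain
$X_n\times Y_n$ for all $n<N$. Assume:
\begin{itemize}
\item[$(*)$] for each $n<N$ there are $\alpha,\beta\in\Gamma$, both fixing
setwise all $X_m$ and $Y_m$ with $m\ne n$, such that
$\alpha X_n\times\beta Y_n\subseteq B$.
\end{itemize}
Then for every $S\subseteq\{0,\dots,N-1\}$, some $\Gamma$-translate of $R$ is
disjoint from $X_n\times Y_n$ for all $n\in S$ and contains $X_n\times Y_n$ for
all $n\notin S$.
\end{lema}

\begin{proof}
For $S=\emptyset$, take $R$. Suppose that a translate $R'=U_1'\times U_2'$ works
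for $S$. Let $n\notin S$, and take $\alpha,\beta$ from $(*)$. Since $B$ is
invariant, $R'$ is disjoint from $B$, so $U_1'\cap\alpha X_n=\emptyset$ or
$U_2'\cap\beta Y_n=\emptyset$. Accordingly, $\alpha^{-1}R'$ or $\beta^{-1}R'$
works for $S\cup\{n\}$.
\end{proof}

We write $[a]$ for $a/E$ and regard it as a subset of $\Omega:=\C^\lambda$.
Recall that projections of type-definable sets are type-definable, by
saturation.

\begin{proof}[Proof of Theorem \ref{main}]
Put $I:=(a_i)_{i\in\I}$ and $[I]:=([a_i])_{i\in\I}$, and identify their cuts
with those of $\I$. Suppose that $[d_1]$ and $[d_2]$ fill Dedekind cuts
$\cut_1<\cut_2$ of $[I]$, but inserting both destroys indiscernibility. Then
there is a finite $F\subset\I$ such that $[d_1]$, $[d_2]$ and the $[a_i]$ for
$i\in F$, listed in the order of the enlarged sequence, do not have the type of
an increasing tuple from $[I]$. We may assume that $F$ has an element between
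the two cuts.

Let $\Gamma$ be the group of automorphisms of $\C$ fixing each class $[a_i]$
with $i\in F$, and put
$$B:=\bigcup_{\sigma\in\Gamma}\sigma\big([d_1]\times[d_2]\big).$$
This set is $\Gamma$-invariant. It is also type-definable: $(x_1,x_2)\in B$ if
and only if there is $(y_1,y_2,(z_i)_{i\in F})\equiv(d_1,d_2,(a_i)_{i\in F})$
with $x_1Ey_1$, $x_2Ey_2$, and $z_iEa_i$ for all $i\in F$.

\begin{claim}\label{claim: rectangle}
There are definable sets $U_1,U_2$ and convex sets $J_1,J_2\subseteq\I\setminus F$
such that $U_1\times U_2$ is disjoint from $B$ and, for $k=1,2$, the set $J_k$
is infinite on both sides of $\cut_k$ and $[a_i]\subseteq U_k$ for all
$i\in J_k$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim: rectangle}]
Let $p_k(y)$ consist of the formulas $\psi(\bar a,y,\bar a')$, where $\psi$ is
parameter-free and holds of increasing tuples from $I$, and $\bar a$, $\bar a'$
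are increasing tuples from $I$ lying respectively to the left and to the right
of $\cut_k$. So $p_k(y)$ says that $y$ fills $\cut_k$ in $I$. If
$b_1\models p_1$ and $b_2\models p_2$, then, by distality, $I$ stays
indiscernible when both are inserted. By the choice of $F$, no element of
$\Gamma$ takes $([d_1],[d_2])$ to $([b_1],[b_2])$. Thus
$$p_1(y_1)\wedge p_2(y_2)\wedge x_1Ey_1\wedge x_2Ey_2\wedge(x_1,x_2)\in B$$
is inconsistent. By compactness, it remains so when each $p_k$ is replaced by a
finite conjunction $\varphi_k$ of its formulas, and $E$ by a formula
$\varepsilon$ which it implies. Let $U_k$ be defined by
$\exists y\,(\varphi_k(y)\wedge\varepsilon(x,y))$; only finitely many variables
occur here. Then $U_1\times U_2$ is disjoint from $B$.

Let $F'$ be the finite set consisting of $F$ and the indices of the parameters
of $\varphi_1$ and $\varphi_2$. Let $J_k$ be the set of those
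$i\in\I\setminus F'$ which have the same position relative to $F'$ as $\cut_k$.
It is infinite on both sides of $\cut_k$, as this cut is Dedekind. For
$i\in J_k$ we have $\models\varphi_k(a_i)$, and so $[a_i]\subseteq U_k$.
\end{proof}

Fix $N<\omega$. Choose $i_0<\dots<i_{N-1}$ in $J_1$ and $j_0<\dots<j_{N-1}$ in
$J_2$, and put $X_n:=[a_{i_n}]$ and $Y_n:=[a_{j_n}]$.

\begin{claim}\label{claim: sliding}
Condition $(*)$ of Lemma \ref{rectangles} holds.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim: sliding}]
Fix $n$, and let $K:=F\cup\{i_m,j_m: m\neq n\}$. Moving the $i_m$ within $J_1$
and the $j_m$ within $J_2$, we find a strictly increasing $f\colon K\to\I$ which
fixes $F$ pointwise and such that $\cut_1$ and $\cut_2$ have the same positions
relative to $f(K)$ as $i_n$ and $j_n$ have relative to $K$. By indiscernibility
of $I$, some $\rho\in\Gamma$ takes $a_{f(i)}$ to $a_i$ for all $i\in K$. Since
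$[d_1]$ fills $\cut_1$,
$$\big(X_n,([a_i])_{i\in K}\big)\equiv\big([d_1],([a_{f(i)}])_{i\in K}\big)
\equiv\big(\rho[d_1],([a_i])_{i\in K}\big).$$
So an automorphism $\alpha$ fixing all $[a_i]$ with $i\in K$ takes $X_n$ to
$\rho[d_1]$. Likewise, an automorphism $\beta$ fixing these classes takes $Y_n$
to $\rho[d_2]$. Both belong to $\Gamma$, and
$\alpha X_n\times\beta Y_n=\rho([d_1]\times[d_2])\subseteq B$.
\end{proof}

Let $\theta(x_1,x_2;e)$ define $U_1\times U_2$, with all parameters displayed.
By Lemma \ref{rectangles}, for every $S\subseteq\{0,\dots,N-1\}$ there is
$\sigma\in\Gamma$ such that for all $n<N$
$$\models\theta(a_{i_n},a_{j_n};\sigma(e))\iff n\notin S.$$
As $\theta$ was chosen before $N$, it has the independence property. This
contradiction proves the first assertion.

The second assertion follows, because every indiscernible sequence
$([c_i])_{i\in\I}$ has an indiscernible sequence of representatives. We recall
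the standard reason. By Ramsey's theorem and compactness, there is an
indiscernible $(c_i')_{i\in\I}$ whose increasing tuples satisfy every
parameter-free formula true of all increasing tuples from $(c_i)_{i\in\I}$.
Having the type of an increasing $n$-tuple from $([c_i])_{i\in\I}$ is a
$\emptyset$-type-definable condition on representatives. So, by compactness,
some automorphism $\sigma$ takes $([c_i'])_{i\in\I}$ to $([c_i])_{i\in\I}$, and
$(\sigma(c_i'))_{i\in\I}$ is as required.
\end{proof}

\section{Stable hyperdefinable sets in distal theories}\label{section: stable}

In \cite{KP}, Proposition \ref{bounded} is derived from Theorem \ref{main}, with
the remark that a direct proof is possible; one is given in
\cite[Section 3.2]{Po}. For completeness we also argue directly, with no claim
of novelty. The final step, filling two cuts by tuples with the same image, is
already used in \cite[Section 2.1]{Si}.

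Let $X$ and $E$ be type-definable over $A$. We use the standard fact that $X/E$
is unbounded if and only if $X$ contains an $A$-indiscernible sequence
$(a_t)_{t\in\Q}$ of pairwise inequivalent tuples. (Such a sequence can be
stretched to length $\kappa$. Conversely, if $X/E$ is unbounded, the
Erd\H{o}s--Rado theorem gives an infinite sequence in $X$ on whose increasing
pairs one fixed formula from $E$ fails; now apply Ramsey's theorem and
compactness.)

\begin{proof}[Proof of Proposition \ref{bounded}]
Suppose that $X/E$ is bounded and $(a_n,b_n)_{n<\omega}$ is $A$-indiscernible
with $a_n\in X/E$. Then the $a_n$ are all equal, so
$(a_0,b_1)=(a_1,b_1)\equiv_A(a_0,b_0)=(a_1,b_0)$. Thus $X/E$ is stable.

Now suppose that $X/E$ is stable, and let $(a_t)_{t\in\Q}$ be an
$A$-indiscernible sequence in $X$. Pick rationals $0=t_0<t_1<\dots<1$, and let
$b_n$ be the subsequence indexed by
$$(-\infty,0)\cup(t_n,t_{n+1})\cup(1,\infty),$$
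where the middle intervals are identified with each other by increasing affine
maps. Then $(a_{t_n}/E,b_n)_{n<\omega}$ is $A$-indiscernible. Using first
stability and then the indiscernibility of $(a_t)_{t\in\Q}$, we get
$$(a_{t_1}/E,b_0)\equiv_A(a_{t_0}/E,b_1)\equiv_A(a_{t_0}/E,b_0).$$
So there is an automorphism $\sigma$ fixing $A$ and $b_0$ pointwise with
$\sigma(a_{t_0})\,E\,a_{t_1}$. Append a fixed enumeration of $A$ to every term.
Then $\sigma(a_{t_0})$ and $a_{t_1}$ fill distinct Dedekind cuts of the dense
sequence $b_0$, so, by distality, inserting both gives a sequence which is
indiscernible over $A$. Two of its terms are $E$-equivalent, hence all of them
are. Therefore $X/E$ is bounded.

In particular, a type-definable subgroup of $G$ has stable quotient exactly when
it has bounded index, and so $G^{st}=G^{00}$.
\end{proof}

\section{An example without NIP}\label{section: example}

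Let $T$ be the well-known theory of parametrized dense linear orders. This is
the theory of the Fra\"iss\'e limit of the finite structures with two sorts
$V,Z$ and a ternary relation $x<_zy$ which linearly orders $V$ for each
$z\in Z$. It has quantifier elimination. Fix $z\in Z$ and a $<_z$-increasing
sequence $(v_t)_{t\in\Q}$ in $V$. Let $E$ be the relation on $Z\times V$ of
having the same second coordinate.

\begin{prop}
The sequence $(z,v_t)_{t\in\Q}$ is distal, but its quotient by $E$ is not.
\end{prop}

\begin{proof}
By quantifier elimination, a sequence of pairs $(z,w_t)$ is indiscernible
whenever the $w_t$ are $<_z$-increasing. A pair filling a Dedekind cut of our
sequence has the form $(z,w)$, with $w$ in the corresponding $<_z$-cut of
$(v_t)_{t\in\Q}$. So the sequence is distal.

Its quotient can be identified with $(v_t)_{t\in\Q}$. By quantifier elimination
again, every sequence of distinct elements of $V$ is indiscernible. Hence any
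$v\in V$ different from all the $v_t$ fills every cut. Inserting the same $v$
into two cuts gives a sequence which is not indiscernible.
\end{proof}

\end{document}
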